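\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Expanders and the $\ell^p$ coarse Baum-Connes conjecture]{Expanders that cannot be shrunk to a point are counterexamples to the $\ell^p$ coarse Baum-Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1<p<\infty$ we show that the class of the Kazhdan projection of an expander lies in the image of the $\ell^p$ coarse Baum-Connes assembly map if and only if the graphs can be shrunk to points through chains of overlapping expanders. For box spaces, we replace the hyperbolicity assumption of Chung and Nowak by a necessary and sufficient condition on the group.
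\end{abstract}

\tableofcontents

\section{Introduction}

The coarse Baum-Connes conjecture \cite{Roe} predicts that the $K$-theory of the Roe algebra of a bounded geometry metric space is computed by the $K$-homology of its Rips complexes, through an assembly map. It holds for spaces that coarsely embed into Hilbert space \cite{Yu00}. Its injectivity part was recently disproved in \cite{OpenAI}.

Surjectivity has long been known to fail. Higson \cite{Hig99} and Higson-Lafforgue-Skandalis \cite{HLS} showed that the class of the Kazhdan projection of certain box spaces is not in the image, and Willett-Yu \cite{WY} did the same for expanders of large girth. More generally, non-compact ghost projections lie outside the image whenever an auxiliary boundary assembly map is injective \cite{FW,BCL}. Counterexamples in odd degree were found in \cite{KSV}.

For $1<p<\infty$ there is an analogous assembly map $\mu_p$ with values in the $K$-theory of the $\ell^p$ Roe algebra $B^p(X)$; see \cite{ZZ,WXYZ} for positive results. Chung and Nowak \cite{CN} proved that if $X$ is a box space of a residually finite hyperbolic group, then no non-compact ghost idempotent has its class in the image of $\mu_p$. Their proof needs operator norm localization, injectivity of the $\ell^p$ Baum-Connes map for finite index subgroups, and a cocompact classifying space for proper actions. Li and Yu \cite{LY} transferred the result to maximal completions, again for hyperbolic groups.

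The aim of this paper is to find exactly when these conclusions hold. The answer is combinatorial, and it does not depend on $p$.

\begin{definition}\label{chain}
Let $K\geq1$. A non-empty finite subset $A$ of a metric space is a \emph{$K$-expander} if for every $B\subseteq A$ with $\#B\leq\#A/2$, at least $\#B/K$ points of $A\setminus B$ lie within distance $K$ of $B$. A \emph{$K$-chain} is a sequence of $K$-expanders $A_0,\dots,A_m$ such that $\#A_0=1$ and
\[\#(A_j\cap A_{j+1})\geq\max(\#A_j,\#A_{j+1})/K\qquad(0\leq j<m).\]
The terms of a $K$-chain are called \emph{$K$-accessible}. The space has \emph{bounded chains} if, for each $K$, its $K$-accessible subsets have bounded cardinality.
\end{definition}

Our method does not lift operators to a covering space and does not use injectivity of any assembly map. We test an idempotent against a family of Clifford multiplications parametrized by the probability measures on a finite piece of the space. The family degenerates only at concentrated measures, so it splits the rank of the idempotent into local indices, attached to the connected components of the set of such measures. Families of Clifford multiplications are the basis of the dual Dirac method, and ours owe much to \cite{CGM,Yu00,EM}.

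Our main results are the following two theorems.

\begin{theorem}\label{mainbox}
Let $p\in(1,\infty)$ and let $G$ be an infinite, finitely generated, residually finite group. Let $\square G=\bigsqcup_iG/N_i$ be the box space of any decreasing sequence of finite index normal subgroups with trivial intersection. The following are equivalent:
\begin{enumerate}
\item $G$ has bounded chains;
\item no non-compact ghost idempotent in $B^p(\square G)$ has its class in the image of $\mu_p$;
\item no non-zero multiple of such a class is in the image of $\mu_p$.
\end{enumerate}
In particular, if $G$ has bounded chains and $\square G$ is an expander, then the class of the Kazhdan projection is not in the image of $\mu_p$.
\end{theorem}

\begin{theorem}\label{mainexp}
Let $p\in(1,\infty)$, let $X=\bigsqcup_nX_n$ be any expander, and let $q\in B^p(X)$ be its Kazhdan projection. Then $[q]$ is in the image of $\mu_p$ if and only if there is $K$ such that every $X_n$ is $K$-accessible.
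\end{theorem}

Groups that coarsely embed into Hilbert space have bounded chains. So Theorem \ref{mainbox} applies to hyperbolic groups, to all linear groups \cite{GHW}, such as $SL_d(\ZZ)$, and to mapping class groups \cite{Kida}. Of the three hypotheses in \cite{CN}, the first alone suffices (Corollary \ref{cor}). We also obtain non-surjectivity of $\mu_p$ for all expanders of large girth.

Both alternatives in Theorem \ref{mainexp} occur among classical examples. For the Margulis expanders $(\ZZ/n\ZZ)^d$ with $d\geq3$, the class $[q]$ \emph{is} in the image of $\mu_p$ for every $p$ (Theorem \ref{margulis}). It follows that normality of the subgroups cannot be dropped from Theorem \ref{mainbox}, even for a linear group. We do not decide whether every residually finite group has bounded chains; see Section \ref{questions}.

\section{The $\ell^p$ coarse Baum-Connes assembly map}

In this section, we recall the assembly map and find good representatives for the classes in its image.

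Throughout, $1<p<\infty$ and $1/p+1/p'=1$. We let $X=\bigsqcup_nX_n$ be a \emph{sparse space}. This means that each $X_n$ is finite and non-empty, $d(X_n,X\setminus X_n)\to\infty$, distinct points are at distance at least $1$, and $V_R=\sup_x\#B(x,R)$ is finite for all $R$. Box spaces are sparse. An \emph{expander} is a sparse space whose pieces are connected graphs with $\#X_n\to\infty$ and with Cheeger constants bounded away from zero. Its pieces are $K$-expanders for a common $K$.

\subsection{Roe algebras and localization algebras}
We use the definitions of \cite[Section 2]{CN}.

\begin{definition}
Let $W$ be a proper metric space with a countable dense subset $Z$. Let $\CC^p[W]$ be the algebra of bounded finite propagation operators on $\ell^p(Z,\ell^p)$ that have compact matrix entries, only finitely many of which are non-zero over any bounded set. Its closure is the $\ell^p$ Roe algebra $B^p(W)$. The localization algebra $B^p_L(W)$ is the completion, in the supremum norm, of the bounded uniformly continuous functions $h:[0,\infty)\to\CC^p[W]$ such that the propagation of $h(t)$ tends to $0$.
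\end{definition}

Thus $B^p(X)$ acts on $\ell^p(I)$, where $I=X\times\NN$. We write $x(i)$ for the first coordinate of $i\in I$, and $\chi_B$ for the projection onto the indices lying over $B\subseteq X$. An operator $T\in B^p(X)$ is a \emph{ghost} if $\|T\chi_{B(x,R)}\|\to0$ as $x\to\infty$, for every $R$. Approximating $T$ by finite propagation operators shows that then also $\|\chi_{B(x,R)}T\|\to0$.

Points of the Rips complex $P_R(X)$ are probability measures on $X$ whose supports have diameter at most $R$. We give $P_R(X)$ the spherical metric, and take $Z\subseteq P_R(X)$ to contain the vertices. Assign to each $a\in Z$ a point of its support. Then choose a bijection $Z\times\NN\cong I$ compatible with this assignment. Each $i\in I$ now carries a measure $a_i\in P_R(X)$ whose support contains $x(i)$, and $B^p(P_R(X))$ becomes a subalgebra of $B^p(X)$. Evaluation at zero, followed by this inclusion, induces the assembly map
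\[\mu_p:\lim_{R\to\infty}K_*(B^p_L(P_R(X)))\to K_*(B^p(X)).\]
It does not depend on the choices made; see \cite{ZZ}.

\subsection{Commutators with Lipschitz functions}
We use two standard facts. The first is the Schur test: an operator of propagation at most $R$ whose entries have norm at most $c$ has norm at most $cV_R$. The second is the Marcinkiewicz-Zygmund inequality: if $H$ is a Hilbert space, $T\in B(\ell^p(J))$ and $T'\in B(H)$, then $\|T\otimes T'\|\leq\|T\|\|T'\|$ on $\ell^p(J,H)$. We write $T$ for $T\otimes1$.

\begin{definition}
Let $Y$ be a finite metric space, and let $J$ be a finite set with a map $x:J\to Y$. A \emph{placement of scale $R$} is a family $a=(a_j)_{j\in J}$ of probability measures on $Y$ such that the support of $a_j$ contains $x(j)$ and has diameter at most $R$. For $F:Y\to B(H)$, let $F_a$ act on $\ell^p(J,H)$ as $\sum_ya_j(y)F(y)$ in the $j$-th coordinate. For $T\in B(\ell^p(J))$ set
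\[\kappa_a(T)=\sup\|[T,F_a]\|,\]
the supremum being over all finite-dimensional Hilbert spaces $H$ and all $1$-Lipschitz maps $F:Y\to B(H)$. For the \emph{standard placement} $a_j=\delta_{x(j)}$ we write $\kappa(T)$.
\end{definition}

The seminorm $\kappa_a$ satisfies the Leibniz inequality and vanishes on diagonal matrices. Moreover,
\begin{equation}\label{resolvent}
\kappa_a((\lambda-T)^{-1})\leq\|(\lambda-T)^{-1}\|^2\kappa_a(T).
\end{equation}
If $T$ has propagation at most $R$, the Schur test gives $\kappa(T)\leq RV_R\|T\|$.

A \emph{cutoff} is the coordinate projection $P$ of $\ell^p(I)$ onto a set of indices that is finite over each point of $X$. Write $T_n=\chi_{X_n}T\chi_{X_n}$. Let $\cD$ be the algebra of all $T\in B^p(X)$ such that
\begin{itemize}
\item $T=PTP$ for some cutoff $P$;
\item $T$ commutes with $\chi_{X_n}$ for all large $n$;
\item $\limsup_n\kappa(T_n)<\infty$.
\end{itemize}
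We use the same notation for matrices, replacing $I$ by finitely many copies of $I$.

\begin{lemma}\label{smooth}
The algebra $\cD$ is dense in $B^p(X)$, and each $M_k(\cD)$ is closed under holomorphic functional calculus. If $e,f$ are idempotent matrices over $\cD$ with $[e]=[f]$ in $K_0(B^p(X))$, then there are matrices $g=g^2$, $u$ and $v$ over $\cD$ with $uv=e\oplus g$ and $vu=f\oplus g$.
\end{lemma}

\begin{proof}
Since $1<p<\infty$, a compact operator on $\ell^p$ is the norm limit of its finite corners. By the Schur test, every $T\in\CC^p[X]$ is therefore a limit of operators $PTP$, and these lie in $\cD$. (Compare \cite[Section 2]{GLW}.) Closure under functional calculus follows from \eqref{resolvent} and the Cauchy formula. Hence $K_0(\cD)\to K_0(B^p(X))$ is an isomorphism \cite[Chapter 3, Appendix C]{Connes}. The last assertion follows because $\cD$ is the directed union of the unital algebras $P\cD P$.
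\end{proof}

\begin{lemma}\label{image}
Let $\alpha\in K_0(B^p(X))$ be in the image of $\mu_p$. There are $R\geq1$ and a placement $a$ of scale $R$ with the following property. For every $\varepsilon>0$ we can write $\alpha=[e]-[f]$, where $e,f$ are idempotent matrices over $\cD$ and $\kappa_a(e_n),\kappa_a(f_n)\leq\varepsilon$ for all large $n$.
\end{lemma}

\begin{proof}
For some $R\geq1$, the class $\alpha$ is the image of $[g]-[g_\infty]$, where $g$ is an idempotent matrix over the unitization of $B^p_L(P_R(X))$ with diagonal scalar part $g_\infty$. Let $a=(a_i)$ be the measures introduced above. By homotopy, $\alpha=[g(t)]-[g_\infty]$ for all $t$.

On the circle $|\lambda-1|=1/2$ we have $\|(\lambda-g(t))^{-1}\|\leq M:=4\|g\|+2$. Choose a matrix $h$ of functions with propagation tending to zero such that $\|g-g_\infty-h\|<1/(4M)$. Let $0<\omega<1$. Since $P_R(X)$ is finite-dimensional, for large $t$ we have $\|a_i-a_j\|_1\leq\omega$ whenever $h(t)_{ij}\neq0$. Fix such a $t$, and choose a cutoff $P$ so that $b=Ph(t)P$ is within $1/(4M)$ of $h(t)$.

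Along the segment from $g(t)$ to $g_\infty+b$, the resolvent is bounded by $2M$ on the circle. So the corresponding Riesz idempotent of $g_\infty+b$ is homotopic to $g(t)$. It has the form $e+(1-P)g_\infty$ with $e=PeP$ over $\cD$. Hence $\alpha=[e]-[f]$ with $f=Pg_\infty$. For large $n$ we have $\kappa_a(f_n)=0$, and $\kappa_a(e_n)\leq2M^2\kappa_a(b_n)$ by \eqref{resolvent}.

To estimate $\kappa_a(b_n)$ we first slice, as in \cite{ST}. Fix $v\in X_n$ and put $\varphi_v(i)=a_i(v)$. Let $\pi_l$ be the projection onto the indices with $l\omega\leq\varphi_v(i)<(l+1)\omega$, and let $\psi=\sum_ll\omega\pi_l$. Then $\|\varphi_v-\psi\|\leq\omega$ and
\[[b_n,\psi]=\omega\sum_l\pi_lb_n\pi_{l+1}-\omega\sum_l\pi_{l+1}b_n\pi_l.\]
Each of the two sums has norm at most $\|b\|$, so $\|[b_n,\varphi_v]\|\leq4\omega\|b\|$.

If $b_{ij}\neq0$, then the supports of $a_i$ and $a_j$ meet. So $b$ has propagation at most $2R$ over $X$. For $d(x,y)\leq2R$ and $F$ a $1$-Lipschitz map,
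\[\chi_x[b_n,F_a]\chi_y=\sum_{v\in B(x,3R)}\chi_x[b_n,\varphi_v]\chi_y\otimes(F(v)-F(x)).\]
The Schur test gives $\kappa_a(b_n)\leq12RV_{2R}V_{3R}\|h\|\,\omega$. Since $M$ and $h$ do not depend on $\omega$, it remains to take $\omega$ small.
\end{proof}

\section{Chains of expanders and concentrated measures}

In this section, we relate chains to paths of measures. Let $Y$ be a finite metric space whose balls of radius $R$ have at most $V_R$ points, and let $\Delta$ be the simplex of probability measures on $Y$. Write $u_A$ for the uniform measure on $A$.

\begin{definition}
Let $S\geq1$. A measure $\nu\in\Delta$ is \emph{$S$-concentrated} if $\min(\nu(B),\nu(B'))\leq1/100$ whenever $d(B,B')>S$.
\end{definition}

The $S$-concentrated measures form a finite union of compact convex sets. So there are finitely many connected components, each compact and path connected. Let $U_0=U_0(Y,S)$ be the union of the components that contain a Dirac mass, and let $U_1$ be the union of the others.

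We record three simple observations.
\begin{enumerate}
\item[(C1)] A $K$-expander $A$ is connected by steps of length at most $K$, so its diameter is at most $K\#A$.
\item[(C2)] If $A$ is a $K$-expander, then $u_A$ is $S$-concentrated for all $S$ larger than a constant depending on $K$. Indeed, passing to the $K$-neighbourhood in $A$ multiplies the size of a subset by at least $1+1/K$, until it exceeds $\#A/2$.
\item[(C3)] If $\nu(\sigma)\geq99/100$ for a set $\sigma$ of diameter at most $S$, then $\nu\in U_0$. Indeed, all such measures are $S$-concentrated, and $\nu$ is joined to a Dirac mass in $\sigma$ by a segment of them.
\end{enumerate}

The next proof uses the familiar device of deleting a maximal set with small boundary; see for instance \cite{KLVZ}.

\begin{proposition}\label{extract}
There is $K$, depending only on $S$ and $V_S$, such that for every $\nu\in U_0(Y,S)$ some $K$-accessible subset $A$ of the support of $\nu$ has $\nu(A)\geq0.96$.
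\end{proposition}

\begin{proof}
Put $V=V_S$, $c=100V$ and $K=\max(S,10Vc^2)$. We first show that every $S$-concentrated measure $\nu$ admits a $K$-expander $A$ with
\begin{equation}\label{core}
\nu(A)\geq0.96\qquad\text{and}\qquad\nu(x)\leq c^2\nu(y)\quad\text{for all }x,y\in A.
\end{equation}

Choose $t>0$ such that $H=\{x:\nu(x)\geq t\}$ and $L=\{x:\nu(x)\leq t\}$ both have measure at least $1/2$. At most $V/t$ points lie within $S$ of $H$. Those among them with $\nu(x)<t/c$ have total measure at most $0.01$. By concentration, $\{x:\nu(x)<t/c\}$ has measure at most $0.02$. Similarly, at most $V/(ct)$ points lie within $S$ of $H'=\{x:\nu(x)>ct\}$. So a part of $L$ of measure at least $0.49$ is at distance more than $S$ from $H'$, and $\nu(H')\leq0.01$. Hence $E=\{x:t/c\leq\nu(x)\leq ct\}$ has measure at least $0.97$.

For $B\subseteq E$ let $\partial B$ be the set of points of $E\setminus B$ within $S$ of $B$. Let $B_0$ be maximal among the subsets of $E$ with $\nu(B_0)\leq0.6$ and $\nu(\partial B_0)\leq\nu(B_0)/10$. The set $E\setminus(B_0\cup\partial B_0)$ has measure at least $0.31$, so $\nu(B_0)\leq0.01$. Thus $A=E\setminus B_0$ satisfies \eqref{core}.

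Let $B\subseteq A$ be non-empty with $\nu(B)\leq1/2$. Since $B_0\cup B$ is not admissible, $\nu(\partial B\cap A)>\nu(B)/10$. So $\#(\partial B\cap A)\geq\#B/(10c^2)$. If instead $\nu(B)>1/2$ and $\#B\leq\#A/2$, we apply this to $A\setminus B$ and obtain $\#(\partial B\cap A)\geq\#B/(10Vc^2)$. So $A$ is a $K$-expander.

Now let $\nu\in U_0$. Choose $S$-concentrated measures $\nu_0,\dots,\nu_m=\nu$ such that $\nu_0$ is a Dirac mass and $\|\nu_j-\nu_{j+1}\|_1\leq0.1$. Let $A_j$ be associated to $\nu_j$ as above. Then $A_0$ is a point and $\nu_j(A_j\cap A_{j+1})\geq1/2$. Points of $A_j$ have $\nu_j$-measure at most $c^2/\#A_j$, so $\#(A_j\cap A_{j+1})\geq\#A_j/(2c^2)$. The same holds with $j$ and $j+1$ exchanged. Hence $A_0,\dots,A_m$ is a $K$-chain.
\end{proof}

\begin{lemma}\label{local}
A box space $\square G$ has bounded chains if and only if $G$ does.
\end{lemma}

\begin{proof}
For each $\rho$ and all large $i$, the map $G\to G/N_i$ sends every ball of radius $\rho$ isometrically onto a ball of radius $\rho$. So every $K$-chain in $G$ has an isometric copy in $\square G$.

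Conversely, suppose the $K$-accessible subsets of $G$ have at most $M$ points. Apart from those inside a fixed finite set, each $K$-chain in $\square G$ lies in a single $G/N_i$, with $i$ as large as we wish. Suppose such a chain has a term with more than $M$ points, and stop it at the first one. All its terms then have at most $KM$ points, so by (C1) they have diameter at most $\rho=K^2M$. Lift them to $G$ one at a time, using the ball of radius $\rho$ around a point common to two consecutive terms. This preserves distances within each term and the sizes of consecutive intersections. We obtain a $K$-chain in $G$ with a term of more than $M$ points, a contradiction.
\end{proof}

\section{A local index}

In this section, we split the rank of an idempotent into a part carried by $U_0$ and a part carried by $U_1$. We keep the notation $Y,\Delta,S,U_0,U_1$, assume that distinct points of $Y$ are at distance at least $1$, and put $L=S/400$. We view $\Delta$ inside the Hilbert space $\CC^Y$, whose norm is denoted by $|\cdot|$.

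\begin{definition}
An \emph{$S$-frame} on $Y$ consists of relatively open sets $\Omega_0\supseteq U_0$ and $\Omega_1\supseteq U_1$ in $\Delta$ with disjoint closures, and a continuous family $(\Theta_\nu)_{\nu\in\Delta}$ of positive operators on $\CC^Y$, such that
\begin{enumerate}
\item[(F1)] $|\Theta_\nu(\delta_x-\delta_y)|\leq d(x,y)$ and $|\Theta_\nu\xi|\geq|\xi|/2$ for all $\nu,x,y,\xi$;
\item[(F2)] $|\Theta_\nu(\delta_x-\nu)|\geq L$ for all $x\in Y$ and $\nu\notin\Omega_0\cup\Omega_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{frame}
Let $\Omega_0,\Omega_1$ be as above and let $\rho>0$. They are part of an $S$-frame which also satisfies
\begin{enumerate}
\item[(F3)] if $\nu(B(x,\rho))\geq0.9$, then $|\Theta_\nu(\delta_y-\nu)|\geq L$ for all $y\notin B(x,4\rho+S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $\Phi$ on $Y$ and $\xi\in\CC^Y$, write $\xi(\Phi)=\sum_y\xi(y)\Phi(y)$. Let $\nu$ belong to the compact set $\Sigma=\Delta\setminus(\Omega_0\cup\Omega_1)$. There are sets $B,B'$ of measure more than $1/100$ with $d(B,B')>S$. Put $f=\min(d(\cdot,B),S)$ and $g=|f-\nu(f)|$. Since $f=0$ on $B$ and $f=S$ on $B'$, we have $\nu(g)>S/100$. For every $x\in Y$,
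\[|f(x)-\nu(f)|+|g(x)-\nu(g)|\geq\nu(g)>S/100.\]
So the $1$-Lipschitz map $\Phi=(f,g)/\sqrt2$ into $\mathbb{R}^2$ satisfies $|\Phi(x)-\nu(\Phi)|>2L$ for all $x$. This inequality persists in a neighbourhood of $\nu$.

Cover $\Sigma$ by finitely many such neighbourhoods, with maps $\Phi_l$. Choose continuous functions $\tau_l\geq0$ supported in them, with $\sum_l\tau_l\leq1$ on $\Delta$ and equality on $\Sigma$. Put $M=3\rho+S$ and $h_\nu(y)=\sum_x\nu(x)\min(d(x,y),M)$, a $1$-Lipschitz function of $y$. Define $\Theta_\nu$ by
\[4|\Theta_\nu\xi|^2=|\xi|^2+\sum_l\tau_l(\nu)|\xi(\Phi_l)|^2+|\xi(h_\nu)|^2.\]
Then (F1) and (F2) hold. In the situation of (F3) we have $h_\nu(y)\geq0.9M$ and $\nu(h_\nu)\leq2\rho+0.2M$. The difference is at least $0.7S\geq2L$.
\end{proof}

Fix an $S$-frame. Let $r:\CC^Y\to\Delta$ be the nearest point projection. For $z\in\CC^Y$ and $m\in\Delta$ define
\[w(z,m)=\Theta_\nu(m-\nu)+\Theta_\nu^{-1}(\nu-z),\qquad\text{where }\nu=r(z).\]
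This is affine in $m$, and $x\mapsto w(z,\delta_x)$ is $1$-Lipschitz by (F1). Convexity of $\Delta$ gives $\operatorname{Re}\langle m-\nu,\nu-z\rangle\geq0$, so
\begin{equation}\label{pyth}
|w(z,m)|^2\geq|\Theta_\nu(m-\nu)|^2+|\Theta_\nu^{-1}(\nu-z)|^2.
\end{equation}
In particular, $w(z,m)$ vanishes only at $z=m$, and it tends to infinity with $z$, uniformly in $m$.

Let $\Lambda=\Lambda^+\oplus\Lambda^-$ be the exterior algebra of $\CC^Y$, and let $c(w)=(w\wedge\cdot)+(w\wedge\cdot)^*$. The operator $c(w)$ is odd, self-adjoint and real-linear in $w$, and $c(w)^2=|w|^2$.

Let $e$ be an idempotent on $\ell^p(J)$, where $J$ is a finite set over $Y$, and let $a$ be a placement. Let $C_a(z)$ act on $\ell^p(J,\Lambda)$ as $c(w(z,a_j))$ in the $j$-th coordinate, and put
\[D_{e,a}(z)=eC_a(z):\ran(e)\otimes\Lambda^+\to\ran(e)\otimes\Lambda^-.\]
The two spaces have the same dimension. We have $C_a(z)=F_a$ for the $1$-Lipschitz map $F(x)=c(w(z,\delta_x))$. So for $\xi\in\ran(e)\otimes\Lambda^+$,
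\begin{equation}\label{lower}
\|D_{e,a}(z)\xi\|\geq\|C_a(z)\xi\|-\kappa_a(e)\|\xi\|\geq\Big(\min_j|w(z,a_j)|-\kappa_a(e)\Big)\|\xi\|.
\end{equation}
For the standard placement we write $C(z)$ and $D_e(z)$.

We recall some topological $K$-theory \cite{Atiyah}. Let $O\subseteq\CC^Y$ be open. A continuous family of linear maps over $O$ that is invertible off a compact set defines a class in the compactly supported group $K^0(O)$. Extension by zero sends it to $K^0(\CC^Y)\cong\ZZ$. The resulting integer is additive under direct sums and under disjoint unions of open sets. It is unchanged by shrinking $O$ around the singular set, and by homotopies whose singular sets stay in a compact subset of $O$. By Bott periodicity, we may normalize it so that $z\mapsto c(m-z):\Lambda^+\to\Lambda^-$ has the value $1$.

Suppose that $\kappa(e)<L$. By (F2), \eqref{pyth} and \eqref{lower}, the singular set of $D_e$ is a compact subset of the disjoint union $r^{-1}(\Omega_0)\sqcup r^{-1}(\Omega_1)$.

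\begin{definition}
For $s=0,1$, let $\ind_s(e)$ be the integer defined by $D_e$ over $r^{-1}(\Omega_s)$.
\end{definition}

\begin{lemma}\label{index}
Let $e,f$ be idempotents with $\kappa(e),\kappa(f)<L$.
\begin{enumerate}
\item $\ind_s(e\oplus f)=\ind_s(e)+\ind_s(f)$, and $\ind_0(e)+\ind_1(e)=\rank(e)$.
\item Suppose $e=uv$ and $f=vu$, where $u=euf$ and $v=fve$. If $\kappa(f)+\|v\|\kappa(u)<L$, then $\ind_s(e)=\ind_s(f)$.
\item Let $a$ be a placement of scale $R$. If $\kappa(e)+\kappa_a(e)+R<L$ and $\kappa_a(e)<1/(200\sqrt{V_R})$, then $\ind_1(e)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Additivity is clear. The sum $\ind_0(e)+\ind_1(e)$ is the integer defined by $D_e$ over all of $\CC^Y$. Move all the measures $\delta_{x(j)}$ linearly to a single $m\in\Delta$. The commutators with $e$ stay bounded uniformly in $z$, so the singular sets stay bounded. We arrive at $\rank(e)$ copies of $c(w(z,m))$. Now move $\Theta_\nu$ linearly to the identity. Inequality \eqref{pyth} remains valid, and we arrive at $\rank(e)$ copies of $c(m-z)$.

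(2) The maps $u$ and $v$ are mutually inverse isomorphisms between the ranges, and
\[vD_e(z)u=D_f(z)+v[C(z),u].\]
For $t\in[0,1]$, the map $D_f(z)+tv[C(z),u]$ is invertible as soon as $\min_x|w(z,\delta_x)|\geq L$. This gives the required homotopy.

(3) Put $a^t_j=(1-t)\delta_{x(j)}+ta_j$. Then $\kappa_{a^t}(e)\leq\kappa(e)+\kappa_a(e)$ and $|w(z,a^t_j)-w(z,\delta_{x(j)})|\leq R$. By \eqref{lower}, the singular sets of $D_{e,a^t}$ stay in a compact subset of $r^{-1}(\Omega_0\cup\Omega_1)$. So $\ind_1(e)$ can be computed using $D_{e,a}$.

Let $\nu=r(z)\in\Omega_1$, and let $\sigma$ be the support of $a_j$. Since $R\leq S$ and $\nu\notin U_0$, (C3) gives $\nu(\sigma)<99/100$. Hence $|a_j-\nu|>1/(100\sqrt{V_R})$. By (F1) and \eqref{pyth}, $|w(z,a_j)|>\kappa_a(e)$ for every $j$. So $D_{e,a}$ is invertible on all of $r^{-1}(\Omega_1)$.
\end{proof}

We return to the sparse space $X$. The following is the obstruction on which our results rest.

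\begin{proposition}\label{key}
Let $e\in\cD$ be an idempotent such that $k[e]$ is in the image of $\mu_p$ for some $k\neq0$. There are $S_0$ and $n_0$ such that, for all $S\geq S_0$, all $n\geq n_0$ and every $S$-frame on $X_n$, we have $\kappa(e_n)<L/2$ and $\ind_1(e_n)=0$.
\end{proposition}

\begin{proof}
We may assume $k>0$. Apply Lemma \ref{image} to $k[e]$, obtaining $R$ and $a$, and take $\varepsilon=1/(400\sqrt{V_R})$. Then $k[e]=[e']-[f']$, with $\kappa_a(e'_n),\kappa_a(f'_n)\leq\varepsilon$ for large $n$. Lemma \ref{smooth} provides $g,u,v$ over $\cD$ with
\[uv=e^{\oplus k}\oplus f'\oplus g,\qquad vu=e'\oplus g.\]
Multiplying $u$ and $v$ by these idempotents, we may assume they are normalized as in Lemma \ref{index}(2).

Only finitely many operators are involved. So there is $n_0$ such that they all commute with $\chi_{X_n}$ for $n\geq n_0$, and their blocks have uniformly bounded $\kappa$. If $S$ is large enough, then $\kappa(e_n)<L/2$ and the hypotheses of Lemma \ref{index} hold for all $n\geq n_0$. Parts (1) and (2) give
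\[k\ind_1(e_n)+\ind_1(f'_n)=\ind_1(e'_n),\]
and the last two indices vanish by part (3).
\end{proof}

\section{Kazhdan projections in the $\ell^p$ Roe algebra}

For a non-empty $A\subseteq X_n$, let $q_A$ be the rank one idempotent on $\ell^p(X_n)$ which averages over $A$ and vanishes off $A$. Let $E_{jl}$ denote the matrix units on $\ell^p$, indexed by $j,l\geq0$. The \emph{Kazhdan projection} of an expander is $q=\bigoplus_nq_{X_n}\otimes E_{00}$. The next lemma is a standard interpolation argument; compare \cite{DN}.

\begin{lemma}\label{kazhdan}
Fix $K$. For each $n$, let $(A_{n,j})_j$ be a finite, possibly empty, family of $K$-expanders in $X_n$. Then $Q=\bigoplus_{n,j}q_{A_{n,j}}\otimes E_{jj}$ belongs to $\cD$.
\end{lemma}

\begin{proof}
Let $A$ be a $K$-expander. Join two of its points when their distance is at most $K$, and let $\mathcal L_A$ be the Laplacian of this graph. The matrix $M_A=1-\mathcal L_A/(2V_K)$ is doubly stochastic and positive semidefinite. By Cheeger's inequality \cite{HLW}, there is $\lambda_2<1$, depending only on $K$ and $V_K$, such that $\|M_A^m-q_A\|\leq\lambda_2^m$ on $\ell^2(A)$. On $\ell^1$ and $\ell^\infty$ this norm is at most $2$. Interpolation gives $\lambda_p<1$ with
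\begin{equation}\label{gap}
\|M_A^m-q_A\|\leq2\lambda_p^m\quad\text{on }\ell^p(A).
\end{equation}
The operator $M=\bigoplus M_{A_{n,j}}\otimes E_{jj}$ lies in $\cD$, and $M^m\to Q$. We have $MQ=QM=Q$, and $M-Q$ has spectral radius at most $\lambda_p$. So $Q$ is the Riesz idempotent of $M$ at $1$, and Lemma \ref{smooth} applies.
\end{proof}

In particular, $q\in\cD$. More generally, if $A_n\subseteq X_n$ are $K$-expanders with $\#A_n\to\infty$, defined for infinitely many $n$, then $\bigoplus_nq_{A_n}\otimes E_{00}$ is a non-compact ghost idempotent. Indeed,
\begin{equation}\label{ghost}
\|q_A\chi_{B(x,R)}\|\leq(V_R/\#A)^{1/p'}.
\end{equation}

\begin{proposition}\label{shift}
Fix $K$. For $n$ in some subset of $\NN$, let $\{x_n\}=A_{n,0},\dots,A_{n,m_n}=A_n$ be a $K$-chain in $X_n$. Then
\[\Big[\bigoplus_nq_{A_n}\otimes E_{00}\Big]=\Big[\bigoplus_nq_{\{x_n\}}\otimes E_{00}\Big]\quad\text{in }K_0(B^p(X)),\]
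and this class is in the image of $\mu_p$.
\end{proposition}

\begin{proof}
Let $Q$ be as in Lemma \ref{kazhdan}. Fix $n$ and drop it from the notation. The operator $q_{A_j}$ sends $\zeta$ to $\langle\zeta,\eta_j\rangle\xi_j$, where $\xi_j=(\#A_j)^{-1/p}1_{A_j}$ and $\eta_j=(\#A_j)^{-1/p'}1_{A_j}$. The overlap condition shows that $t_j=\langle\xi_j,\eta_{j+1}\rangle$ and $t'_j=\langle\xi_{j+1},\eta_j\rangle$ are at least $1/K$. Put
\[u=\bigoplus_n\sum_{j<m_n}t_j^{-1}q_{A_{j+1}}q_{A_j}\otimes E_{j+1,j},\qquad v=\bigoplus_n\sum_{j<m_n}{t'_j}^{-1}q_{A_j}q_{A_{j+1}}\otimes E_{j,j+1}.\]
Each has the form $QTQ$, where $T$ is a bounded weighted shift of propagation zero with finite rank entries. So $u,v\in B^p(X)$.

The idempotent $vu$ is $Q$ with the last term of each chain removed, and $uv$ is $Q$ with the first term removed. Since $[uv]=[vu]$, the sum of the first terms and the sum of the last terms have the same class. The operators $\bigoplus_nq_{A_n}\otimes E_{0,m_n}$ and $\bigoplus_nq_{A_n}\otimes E_{m_n,0}$ move the last terms to the coordinate $0$. Finally, $\bigoplus_nq_{\{x_n\}}\otimes E_{00}$ has propagation zero, so it is the image of a constant idempotent in the localization algebra.
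\end{proof}

\section{Main results}

We begin with ghost idempotents. Theorem \ref{mainbox} follows at once from the next theorem and Lemma \ref{local}.

\begin{theorem}\label{thmghost}
Let $p\in(1,\infty)$ and let $X$ be a sparse space. If $X$ has bounded chains, then no non-zero multiple of the class of a non-compact ghost idempotent is in the image of $\mu_p$. Otherwise, some non-compact ghost idempotent has its class in the image of $\mu_p$.
\end{theorem}

\begin{proof}
If $X$ does not have bounded chains, then for some $K$ and infinitely many $n$ there are $K$-chains in $X_n$ whose last terms have sizes tending to infinity. Proposition \ref{shift} and \eqref{ghost} give the second assertion.

Now suppose that $X$ has bounded chains. Let $f$ be a ghost idempotent with $k[f]$ in the image for some $k\neq0$. By Lemma \ref{smooth}, $f$ is similar to an idempotent $e\in\cD$ with $\|e-f\|\leq1/4$. Fix $S\geq S_0$, with $S_0$ given by Proposition \ref{key} for $e$.

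By Proposition \ref{extract}, (C1) and the hypothesis on $X$, there is $\rho$, independent of $n$, such that every $\nu\in U_0(X_n,S)$ gives mass at least $0.96$ to some ball of radius $\rho$. Choose $\Omega_0$ so small that each of its elements gives mass at least $0.9$ to such a ball. Complete it to a frame on $X_n$ as in Lemma \ref{frame}.

Since $f$ is a ghost, for large $n$ we have $\|\chi_Be_n\|\leq1/2$ for every ball $B\subseteq X_n$ of radius $4\rho+S$. Let $r(z)\in\Omega_0$, and let $B$ be the ball of that radius given by (F3). For $\xi\in\ran(e_n)\otimes\Lambda^+$ we have $\|\chi_B\xi\|\leq\|\xi\|/2$, and therefore
\[\|C(z)\xi\|\geq L\|(1-\chi_B)\xi\|\geq\tfrac L2\|\xi\|.\]
As $\kappa(e_n)<L/2$, the first inequality in \eqref{lower} shows that $D_{e_n}(z)$ is invertible. Hence $\ind_0(e_n)=0$. Also $\ind_1(e_n)=0$ by Proposition \ref{key}. So $\rank(e_n)=0$ for all large $n$. Thus $e$ has finite rank, and $f$ is compact.
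\end{proof}

The next theorem contains Theorem \ref{mainexp}.

\begin{theorem}\label{thmexp}
Let $p\in(1,\infty)$, and let $X=\bigsqcup_nX_n$ be an expander with Kazhdan projection $q$. The following are equivalent:
\begin{enumerate}
\item $[q]$ is in the image of $\mu_p$;
\item some non-zero multiple of $[q]$ is in the image of $\mu_p$;
\item there is $S$ such that, for every $n$, the uniform measure on $X_n$ is joined to a Dirac mass by a path of $S$-concentrated measures;
\item there is $K$ such that every $X_n$ is $K$-accessible;
\item $[q]=[\bigoplus_nq_{\{x_n\}}\otimes E_{00}]$ for some points $x_n\in X_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and apply Proposition \ref{key} to $q$. By (C2), we may take $S\geq S_0$ so large that every $u_{X_n}$ is $S$-concentrated. Choose an $S$-frame on each $X_n$. The range of $q_n$ consists of the constant functions, and $w$ is affine in its second variable. So
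\[D_{q_n}(z)=c(w(z,u_{X_n})),\]
which is singular only at $z=u_{X_n}$. If $u_{X_n}\in U_1$, then $\ind_0(q_n)=0$, and so $\ind_1(q_n)=\rank(q_n)=1$. This is impossible for $n\geq n_0$. Hence $u_{X_n}\in U_0$ for these $n$. Enlarging $S$ beyond the diameters of the remaining pieces gives (3).

Assume (3). Proposition \ref{extract} gives $K$, independent of $n$, and $K$-accessible sets $A_n\subseteq X_n$ with $\#A_n\geq0.96\,\#X_n$. After enlarging $K$, we may append $X_n$ to the chain ending at $A_n$. This proves (4). The implications from (4) to (5) and from (5) to (1) are in Proposition \ref{shift}.
\end{proof}

\begin{corollary}\label{cor}
Let $p\in(1,\infty)$. In each of the following cases, the class of the Kazhdan projection of the expander $X$ has infinite order in the cokernel of $\mu_p$.
\begin{enumerate}
\item $X=\square G$, where $G$ coarsely embeds into Hilbert space or has the $p$-operator norm localization property of \cite[Section 3]{CN}.
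\item $X=\bigsqcup_iG/N_i$, and there are normal subgroups $M_1\supseteq M_2\supseteq\cdots$ with $M_i\supseteq N_i$ such that $G/\bigcap_iM_i$ is infinite and has bounded chains.
\item The girth of $X_n$ tends to infinity.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We show that the $K$-expanders $A\subseteq G$ have bounded size. Let $\Phi$ be a coarse embedding into Hilbert space. By the spectral gap of $\mathcal L_A$, the mean of $\|\Phi(x)-\Phi(y)\|^2$ over $A\times A$ is bounded in terms of $K$. So half of $A$ lies in a ball of bounded radius.

Suppose instead that $G$ has the localization property with constant $c$. Choose $m$ with $2\lambda_p^m<c/2$. The operator $M_A^m$ has norm $1$ and propagation at most $mK$. So there is a unit vector $\xi$, supported in a ball whose radius $R$ does not depend on $A$, with $\|M_A^m\xi\|\geq c$. Then \eqref{gap} and \eqref{ghost} give $(V_R/\#A)^{1/p'}\geq c/2$. In both cases Theorem \ref{mainbox} applies.

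(2) Pushing forward by a $1$-Lipschitz map preserves $S$-concentration. So if condition (3) of Theorem \ref{thmexp} held for $X$, it would hold for the quotients $G/M_i$. By Proposition \ref{extract}, they would contain $K$-accessible sets of unbounded size. This contradicts Lemma \ref{local}.

(3) Let $D$ bound the degrees. The $D$-regular tree coarsely embeds into Hilbert space, so its $K$-expanders have at most $M$ points for some $M$. In a $K$-chain in $X_n$, the first term with more than $M$ points would have diameter at most $K^2M$. For large $n$ it would be isometric to a subset of the tree, which is impossible. So $X$ has bounded chains, and Theorem \ref{thmghost} applies.
\end{proof}

We finish with expanders that can be shrunk to a point. The group $\Gamma_d=SL_d(\ZZ)\ltimes\ZZ^d$ is generated by the affine maps $x_i\mapsto x_i\pm x_j$ ($i\neq j$) and $x_i\mapsto x_i\pm1$. Let $Y^d_n$ be the Schreier graph of its action on $(\ZZ/n\ZZ)^d$. For each $d\geq2$ these graphs form an expander \cite{Mar,GG,HLW}.

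\begin{theorem}\label{margulis}
Let $d\geq3$ and $p\in(1,\infty)$. The class of the Kazhdan projection of $\bigsqcup_nY^d_n$ is in the image of $\mu_p$.
\end{theorem}

\begin{proof}
Since the graphs $Y^2_m$ form an expander, there is $C$ such that every $1$-Lipschitz real function on any $Y^2_m$ has variance at most $C$. Consider the cubes $Q_k=\{k,\dots,2k-1\}^d\subseteq\ZZ^d$. Let $f$ be a $1$-Lipschitz real function on the Schreier graph of $\Gamma_d$ acting on $\ZZ^d$.

Fix three distinct indices $i,j,l$. Freeze all coordinates other than $x_i,x_j$, with $x_l=m\in[k,2k)$. The square $[k,k+m)^2$ in the coordinates $x_i,x_j$ is a set of representatives for $Y^2_m$. An edge of $Y^2_m$ is realized by one generator, followed by at most two subtractions of $x_l$ to return to the square. So $f$ is $3$-Lipschitz as a function on $Y^2_m$, and its variance on the square is at most $9C$. The smaller square $[k,2k)^2$ contains at least a quarter of the points, so the variance there is at most $36C$.

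It follows that the mean over $Q_k$ of the conditional variance of $f$ in any single coordinate is at most $36C$. By the Efron-Stein inequality \cite{ES}, the variance of $f$ on $Q_k$ is at most $C_1=36dC$.

The translate $Q_k+(1,\dots,1)$ lies in $Q_{k+1}$ and contains at least $2^{-d}$ of its points. So the means of $f$ on $Q_k$ and $Q_{k+1}$ differ by at most $d+2^{d/2}\sqrt{C_1}$. Hence the variance of $f$ for any convex combination $\nu$ of $u_{Q_k}$ and $u_{Q_{k+1}}$ is bounded by a constant $C_2$ depending only on $d$. Taking $f=\min(d(\cdot,B),S)$ gives $\nu(B)\nu(B')S^2\leq C_2$ whenever $d(B,B')>S$. So all these measures are $S$-concentrated for $S=\max(1,100\sqrt{C_2})$.

Reduction modulo $n$ is $1$-Lipschitz. The cube $Q_1$ is a point, and $Q_n$ maps bijectively onto $Y^d_n$. So condition (3) of Theorem \ref{thmexp} holds.
\end{proof}

The same proof applies to any subsequence of these graphs. Let $v$ be a vector of $d$ dyadic integers which, together with $1$, are linearly independent over $\mathbb Q$. The stabilizers $H_i$ of $v$ modulo $2^i$ form a decreasing sequence of finite index subgroups of the linear group $\Gamma_d$, with trivial intersection. Their Schreier graphs are the $Y^d_{2^i}$. So Theorem \ref{mainbox} fails for subgroups that are not normal.

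\section{Remarks and open questions}\label{questions}

One would like the theorem of Chung and Nowak to hold with no assumption on the group. We have neither proved nor disproved this. By Theorem \ref{mainbox}, it is equivalent to a positive answer to the following question, in which neither $K$-theory nor $p$ appears.

\begin{question}
Does every finitely generated, residually finite group have bounded chains?
\end{question}

The range of $p$ cannot be extended to $p=1$ using ghosts. On $\ell^1(X,\ell^1)$ we have $\|T\|=\sup_x\|T\chi_x\|$. So a ghost is a norm limit of operators $T\chi_B$ with $B$ finite, and is compact.

Theorem \ref{margulis} concerns a single class, and other classes may lie outside the image.

\begin{question}
Is $\mu_p$ surjective for $\bigsqcup_nY^d_n$ when $d\geq3$?
\end{question}

Finally, whether the class of a Kazhdan projection is in the image of $\mu_p$ does not depend on $p\in(1,\infty)$, by Theorem \ref{mainexp}.

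\begin{question}
Can the surjectivity of $\mu_p$ for a box space depend on $p\in(1,\infty)$?
\end{question}

\end{document}
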